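# The worst-case FDR of Benjamini–Hochberg on weighted conformal p-values: an iterated-logarithm law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin and Candès left open whether the Benjamini–Hochberg procedure (BH) at level $\alpha$, applied to weighted conformal p-values, controls the false discovery rate (FDR) under covariate shift. Lim recently certified an example with FDR $1.136\,\alpha$, and his numerical searches never exceeded $1.52\,\alpha$. We determine the worst case. With $n$ calibration points and $m$ test points it equals
$$(1+o(1))\min\{1,\ \alpha\log\min(n,\log m)\}$$
as $\min(n,m)\to\infty$, uniformly in $\alpha$. In particular, no bound of the form $C\alpha$ holds. For one fixed pair of standard distributions, with likelihood ratio below $1.32$, the FDR tends to $1$ at every level. The upper bound is explicit and gives an asymptotically optimal correction to BH.

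## 1. The problem and previous results

### Setting

Let $P,Q$ be probability measures with likelihood ratio $w=dQ/dP\in(0,\infty)$. The calibration sample $D=(Z_1,\dots,Z_n)$ is drawn from $P$ and the test points $Z_{n+1},\dots,Z_{n+m}$ from $Q$, all independently.

Following Li, Zhao, Guo and Sun [7], each point has a real *trust score* $T(z)$ and an *error indicator* $\delta(z)\in\{0,1\}$. Both are fixed measurable functions. For example, $\delta(x,y)$ may indicate that $y$ falls outside a proposed prediction set. For test points we observe $w$ and $T$, but not $\delta$.

Put $a=w\delta$ and $W=\sum_{i\le n}w(Z_i)$. For a finite list $A$ of points, let
$$S_A^>(z)=\sum_{z'\in A}a(z')\mathbf 1\{T(z')>T(z)\},\qquad S_A^=(z)=\sum_{z'\in A}a(z')\mathbf 1\{T(z')=T(z)\}.$$
The weighted conformal p-values are
$$p_j=p(Z_{n+j},U_j),\qquad p(z,u)=\frac{S_D^>(z)+u\,\{w(z)+S_D^=(z)\}}{W+w(z)}.\tag{1}$$
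The $U_j$ are either independent uniform variables on $[0,1]$ or all equal to $1$. Every result below holds for both versions.

BH at level $\alpha\in(0,1)$ finds the largest $R\in\{0,\dots,m\}$ such that at least $R$ p-values are at most $\alpha R/m$. It selects $\mathcal R=\{j:p_j\le\alpha R/m\}$, and
$$\mathrm{FDR}=\mathbb E\,\frac{\sum_{j\in\mathcal R}\delta(Z_{n+j})}{\max(1,|\mathcal R|)}.$$

For $w\equiv1$, (1) is the generalized conformal p-value of [7]. The weighted p-values of Jin and Candès [5], which build on [9], are defined through a monotone score. Our upper bounds cover every such score (Section 4.1), and our lower-bound examples are instances of their selection problem (Section 5.1). So the results hold in either formulation.

### Previous results

Throughout, $B$ is an upper bound on $w$, and $\kappa\in[1,\infty]$ is an upper bound on $\sup w/\inf w$.

- **No shift.** If $w\equiv1$, then $\mathrm{FDR}\le\alpha$ [1, 4, 7].
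- **Asymptotic control.** Jin and Candès [5] showed that weighted conformal p-values need not be positively dependent. For bounded $w$ they proved $\limsup\mathrm{FDR}\le\alpha$ when $n\to\infty$ with $m$ fixed, and also when $m,n\to\infty$ under a technical condition. They and Lee and Ren [6] gave different procedures with exact control.
- **General upper bound.** The Benjamini–Yekutieli argument [2] gives $\mathrm{FDR}\le\alpha\sum_{r\le m}1/r\sim\alpha\log m$.
- **Bounded weight ratio.** Let $x=Bm/(\alpha n)$. For $\kappa\le n$, Lim [8] proved $\mathrm{FDR}/\alpha\le1+\kappa/n+O(\sqrt x+x)$. He showed in a Poisson-limit model that the order $\sqrt x$ is attained for small $x$.
- **Counterexamples.** Lim [8] gave the first counterexamples to exact control, with a certified FDR of $1.136\,\alpha$. His numerical searches never exceeded $1.52\,\alpha$.

These results leave the worst-case inflation anywhere between a small constant and $\log m$.

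## 2. New results

Logarithms are natural, and $\log_+=\max(\log,0)$. For $x\ge0$ define the nondecreasing function
$$g(x)=\inf_{k\in\{2,3,\dots\}}\big\{2k\cdot k!\,(4+x)\big\}^{1/k}.$$
For large $x$, take $k=\lceil\log x\rceil$ and use $k!\le e\sqrt k\,(k/e)^k$. This gives
$$g(x)\le k\,(10e\,k^{3/2})^{1/k}=\log x+O(\log\log x).\tag{2}$$

**Theorem 1 (upper bounds).** For all $n,m\ge1$, all $\alpha\in(0,1)$ and all $(P,Q,T,\delta)$:

(a) $\mathrm{FDR}\le\alpha\,\big[1+g(\min\{n,\log m\})\big]$.

(b) If $w\le B<\infty$ and $\sup w/\inf w\le\kappa\le\infty$, then
$$\mathrm{FDR}\le\alpha\Big[13+g\Big(\log_+\min\Big\{\kappa,\frac{Bm}{\alpha n}\Big\}\Big)\Big].$$

**Theorem 2 (the worst case).** There are absolute constants $C,\Lambda_0$ such that, for every $\alpha\in(0,1)$ and whenever $\Lambda\ge\Lambda_0$,
$$\left|\frac{\sup\mathrm{FDR}}{\min\{1,\alpha\log\Lambda\}}-1\right|\le C\,\frac{\log\log\Lambda}{\log\Lambda}$$
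in each of the following cases.

(a) The supremum is over all $(P,Q,T,\delta)$, and $\Lambda=\min\{n,\log m\}$.

(b) The supremum is restricted to $w\le B$ and $\sup w/\inf w\le\kappa$, where $2\le B<\infty$ and $B\le\kappa\le\infty$. Here $\Lambda=\log\min\{m,\kappa,Bm/(\alpha n)\}$, and we assume $\alpha n\ge\Lambda$.

Complete failure also occurs for distributions that depend on neither $n$ nor $\alpha$.

**Theorem 3 (a fixed example).** Let $Z=(X,\delta)$ and $T(Z)=X$. Let $X$ be standard exponential under $P$ and distributed as $|N(0,1)|$ under $Q$. Under both laws, let $\delta$ be Bernoulli$(\theta)$ and independent of $X$, where $\theta\in(0,1]$. Then $w\le\sqrt{2e/\pi}<1.32$. For every $\alpha\in(0,1)$,
$$\mathrm{FDR}\to\theta\qquad\text{as } n\to\infty\text{ with }\log m\ge(\log n)^2.$$
In particular, $\mathrm{FDR}\to1$ when every hypothesis is null.

These theorems have four consequences.

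1. **An optimal correction.** With $\Lambda=\min\{n,\log m\}$, BH at level $\alpha/(1+g(\Lambda))$ controls the FDR at $\alpha$ under every shift. For fixed $\alpha$, any divisor with this property is at least $(1-o(1))\log\Lambda$. At $m=10^6$ our divisor is at most $8.35$ (take $k=5$), against $14.39$ for Benjamini–Yekutieli.
2. **A bound free of the sample sizes.** With weight ratio at most $\kappa$, the worst FDR over all $n,m$ is $(1+o(1))\min\{1,\alpha\log\log\kappa\}$ as $\kappa\to\infty$.
3. **The growth in $x=Bm/(\alpha n)$.** The linear growth in Lim's bound is replaced by $\log\log x$, which is sharp.
4. **Bounded weights do not suffice.** The technical condition in the asymptotic theorem of [5] cannot be dropped.

**Method.** The key idea of [7] is to count only calibration *errors* and to exchange one test point with the calibration sample. This yields $\Pr(\text{error},\,p\le t)\le t$, and it generalizes the clipped score of [4]. We exchange $k$ test points at once, which gives moment bounds of every order with no condition on the size of the weights. Counting only errors also drives the lower bound: it lets us tune the error rate so that error-free stretches of the calibration sample just barely occur.

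## 3. A leave-$k$-out inequality

For $s>0$, a point $z$ and a finite list $A$, define
$$\varphi_s(z\mid A)=a(z)\min\Big\{1,\ \frac{(s-S_A^>(z))_+}{a(z)+S_A^=(z)}\Big\},$$
with $\varphi_s(z\mid A)=0$ if $a(z)=0$. This function is nondecreasing and $1$-Lipschitz in $s$. It can only increase when points are removed from $A$.

**Lemma 4.** Fix points $z_1,\dots,z_N$, and identify subsets of $[N]=\{1,\dots,N\}$ with the corresponding lists. For $k\ge1$ let
$$\Sigma_k=\sum_{A\subseteq[N],\,|A|=k}\ \prod_{j\in A}\varphi_s(z_j\mid A^c).$$
Then $\Sigma_k\le s^k$. If $a\le B$, then also $\Sigma_k\le(s+kB)^k/k!$.

*Proof.* Write $a_j=a(z_j)$. Points with $a_j=0$ can be deleted without changing $\Sigma_k$, so assume all $a_j>0$.

*The case $k=1$.* Group the points into classes of equal score, in decreasing order of score. Let $\mu_c$ be the total $a$-mass of the first $c$ classes, with $\mu_0=0$. Class $c$ contributes
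$$\min\{\mu_c-\mu_{c-1},\,(s-\mu_{c-1})_+\}=\min(s,\mu_c)-\min(s,\mu_{c-1}).$$
The sum telescopes, so $\Sigma_1\le s$.

*Induction on $k$.* Given $A$, let $A_*$ consist of its members with the highest score, and put $a_*=\sum_{j\in A_*}a_j$. Fix $j\in A_*$ and let $\mu=S^=_{A^c}(z_j)$. Then
$$S^>_{[N]\setminus j}(z_j)=S^>_{A^c}(z_j),\qquad a_j+S^=_{[N]\setminus j}(z_j)=a_*+\mu,\qquad \frac{a_j}{a_*}\le\frac{a_j+\mu}{a_*+\mu}\le1.$$
It follows that
$$\frac{a_j}{a_*}\,\varphi_s(z_j\mid A^c)\le\varphi_s(z_j\mid[N]\setminus j).$$
Multiply the term of $\Sigma_k$ indexed by $A$ by $1=\sum_{j\in A_*}a_j/a_*$, and set $A'=A\setminus j$. We get
$$\Sigma_k\le\sum_{j=1}^N\varphi_s(z_j\mid[N]\setminus j)\sum_{\substack{A'\subseteq[N]\setminus j\\|A'|=k-1}}\ \prod_{i\in A'}\varphi_s\big(z_i\mid([N]\setminus j)\setminus A'\big).$$
The inner sum is $\Sigma_{k-1}$ for the list with $z_j$ deleted, so it is at most $s^{k-1}$. The case $k=1$ then gives $\Sigma_k\le s^k$.

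*Bounded weights.* Fix $j\in A$. Let $b_>$ and $b_=$ be the $a$-masses of the points of $A\setminus j$ with score above and equal to $T(z_j)$, respectively. Then $b_>+b_=\le kB$. Put $x=s-S^>_{A^c}(z_j)$ and $y=a_j+S^=_{A^c}(z_j)$. We have
$$\varphi_{s+kB}(z_j\mid[N]\setminus j)\ge a_j\min\Big\{1,\frac{(x+b_=)_+}{y+b_=}\Big\}\ge a_j\min\Big\{1,\frac{x_+}{y}\Big\}=\varphi_s(z_j\mid A^c).$$
The numbers on the left do not depend on $A$, and by the case $k=1$ they sum to at most $s+kB$. Their $k$-th elementary symmetric polynomial is therefore at most $(s+kB)^k/k!$. ∎

Now define, leaving out $Z_1$,
$$H(s)=\int\varphi_s(z\mid Z_2,\dots,Z_n)\,dP(z),\qquad h(s)=\frac{nH(s)}s.$$
The function $H$ is nondecreasing, $1$-Lipschitz and at most $\int w\,dP=1$.

**Corollary 5.** For all $s>0$ and integers $k\ge1$, we have $\mathbb E\,h(s)^k\le k!$. If $w\le B$, then also $\mathbb E\,h(s)^k\le(1+kB/s)^k$.

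*Proof.* Draw $k$ further independent points $Z'_1,\dots,Z'_k$ from $P$. Form $\Sigma_k$ from these points together with $Z_2,\dots,Z_n$. By exchangeability,
$$\mathbb E\,H(s)^k=\mathbb E\prod_{j=1}^k\varphi_s(Z_j'\mid Z_2,\dots,Z_n)=\frac{\mathbb E\,\Sigma_k}{\binom{n-1+k}{k}}\le\frac{k!}{n^k}\,\mathbb E\,\Sigma_k.$$
Apply Lemma 4. ∎

The first bound is an exchangeable analogue of Garsia's moment inequality for the compensator of a bounded increasing process [3].

## 4. Proof of Theorem 1

### 4.1 Conditioning on the calibration sample

Let $Z\sim Q$ and a uniform $U$ be independent of each other and of $D$. Define
$$F(t)=\Pr\{\delta(Z)=1,\ p(Z,U)\le t\mid D\}.$$
Let $\Delta_j$ indicate that selecting test point $j$ would be a false discovery. We use only the following property of the test points.

> **(A)** Given $D$, the pairs $(p_j,\Delta_j)$ are independent, and $\Pr(\Delta_j=1,\ p_j\le t\mid D)\le F(t)$ for all $j$ and $t$.

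Both versions of (1) satisfy (A), because $p(z,1)\ge p(z,u)$. So do the two settings of [5], with independent test units:

- *Selection.* The null is $Y_{n+j}\le c_{n+j}$, and the score $V(x,y)$ is nondecreasing in $y$. Define $F$ using $\delta\equiv1$ and $T=-V$. The p-value of [5] is (1) evaluated at $(X_{n+j},c_{n+j})$. Under the null it is at least $p(Z_{n+j},U_j)$.
- *Outlier detection.* Inliers follow $Q$ and outliers have arbitrary laws. Again take $\delta\equiv1$.

Let $t_r=\alpha r/m$, and let $R_j$ be the number of selections when $p_j$ is replaced by $0$. By the standard leave-one-out property of BH, $j\in\mathcal R$ if and only if $p_j\le t_{R_j}$, and in that case $|\mathcal R|=R_j$. Given $D$, the variable $R_j$ is independent of $(p_j,\Delta_j)$. Hence
$$\mathrm{FDR}\le\mathbb E\sum_{j=1}^m\sum_{r=1}^m\frac{F(t_r)}r\Pr(R_j=r\mid D)\le\alpha\,\mathbb E\max_{r\le m}\frac{F(t_r)}{t_r}.\tag{3}$$
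This reduction also appears in [8].

### 4.2 Removing the random denominator

If $\delta(z)=1$, then $a(z)=w(z)$ and
$$\Pr\{p(z,U)\le t\mid D\}=\min\Big\{1,\frac{(tW+tw(z)-S_D^>(z))_+}{w(z)+S_D^=(z)}\Big\}\le t+\frac{\varphi_{tW}(z\mid D)}{w(z)}.$$
Integrating against $dQ=w\,dP$ gives $F(t)\le t+\int\varphi_{tW}(z\mid D)\,dP(z)$. Therefore
$$\max_{r\le m}\frac{F(t_r)}{t_r}\le1+\frac Wn\,G,\qquad G=\sup_{\alpha W/m\le s\le\alpha W}\ \frac ns\int\varphi_s(z\mid D)\,dP(z).$$

Since $G$ is symmetric in $Z_1,\dots,Z_n$,
$$\mathbb E[WG/n]=\mathbb E[w(Z_1)G]=\widetilde{\mathbb E}\,G.$$
Here $\widetilde{\mathbb E}$ is expectation when $Z_1\sim Q$ and $Z_2,\dots,Z_n\sim P$ independently. Removing $Z_1$ from $D$ can only increase $\varphi_s$, so (3) gives
$$\mathrm{FDR}\le\alpha\Big[1+\widetilde{\mathbb E}\sup_{\alpha W/m\le s\le\alpha W}h(s)\Big].\tag{4}$$

Under $\widetilde{\mathbb E}$, the process $h$ keeps its original law and is independent of $Z_1$. By symmetry we also have
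$$\widetilde{\mathbb E}[1/W]=\mathbb E[w(Z_1)/W]=1/n.\tag{5}$$

### 4.3 A maximal inequality over a random window

**Lemma 6.** Let $0<u\le v$ be functions of $Z_1$ with $v/u$ constant. Let $\Gamma\ge1$ be any random variable with $\widetilde{\mathbb E}\,\Gamma\le4$. Then
$$\widetilde{\mathbb E}\sup_{u/\Gamma\le s\le v\Gamma}h(s)\le g(\log(v/u)).$$

*Proof.* Fix an integer $k\ge2$ and let $\rho(s)=\min\{1,\sqrt{s/u},\sqrt{v/s}\}$. The function $\rho(s)s^{-k}$ decreases to $0$. Its derivative is $-s^{-k}\psi(s)$, where
$$\psi(s)=\frac{k\rho(s)}s-\rho'(s)\ge0,\qquad\int_0^\infty\psi(s)\,ds=k\,(4+\log(v/u)).$$
Since $H$ is nondecreasing, for every $s>0$,
$$\rho(s)h(s)^k=(nH(s))^k\int_s^\infty r^{-k}\psi(r)\,dr\le\int_0^\infty h(r)^k\psi(r)\,dr=:M.$$
Conditioning on $Z_1$ and applying Corollary 5 gives $\widetilde{\mathbb E}M\le k\cdot k!\,(4+\log(v/u))$.

On $[u/\Gamma,v\Gamma]$ we have $\rho\ge\Gamma^{-1/2}$, so $h\le M^{1/k}\Gamma^{1/(2k)}$ there. Because $1/k+1/(2k)\le1$, Hölder's inequality bounds the expectation by
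$$(\widetilde{\mathbb E}M)^{1/k}(\widetilde{\mathbb E}\Gamma)^{1/(2k)}\le(2\,\widetilde{\mathbb E}M)^{1/k}.$$
Take the infimum over $k$. ∎

### 4.4 Proof of part (a)

*The bound in $m$.* Let $b=w(Z_1)+n-1$ and $\Gamma=\max\{W/b,\,b/W\}$. Conditioning on $Z_1$ gives $\widetilde{\mathbb E}[W/b]=1$. By (5), $\widetilde{\mathbb E}[b/W]\le1+(n-1)/n$. Thus $\widetilde{\mathbb E}\,\Gamma\le3$.

With $u=\alpha b/m$ and $v=\alpha b$, the window in (4) lies inside $[u/\Gamma,v\Gamma]$. Lemma 6 gives $\mathrm{FDR}\le\alpha[1+g(\log m)]$.

*The bound in $n$.* Fix a list $A$ and a point $z$ with $a(z)>0$. Put $s_0=S_A^>(z)+S_A^=(z)+a(z)$, so that $s_0\ge a(z)$. The function $s\mapsto\varphi_s(z\mid A)/s$ is nondecreasing on $(0,s_0]$ and equals $a(z)/s$ on $[s_0,\infty)$. Integrating over $z$, we obtain for $s<s'$
$$h(s)-h(s')\le\int_s^{s'}\nu(r)\,dr,\qquad\nu(r)=\frac n{r^2}\int a\,\mathbf 1\{a\le r\}\,dP.\tag{6}$$
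The function $\nu$ is deterministic, and $\int_0^\infty\nu=nP(a>0)\le n$.

The function $h$ is locally Lipschitz and tends to $0$ at infinity. By (6), $-h'\le\nu$ almost everywhere. Hence, for $k\ge2$,
$$\sup_{s>0}h(s)^k\le k\int_0^\infty h(r)^{k-1}\nu(r)\,dr.$$
By Corollary 5, the right side has expectation at most $k!\,n$. So $\widetilde{\mathbb E}\sup_s h(s)\le\inf_{k\ge2}(k!\,n)^{1/k}\le g(n)$. With (4), this proves (a).

### 4.5 Proof of part (b)

The claimed bound is nondecreasing in $B$, so we may take $B=\sup w$. We split the window in (4) at $s=B$.

*The range $s\ge B$.* For $i\ge1$, Corollary 5 with $k=2^i$ gives $\Pr\{h(2^iB)>2y\}\le y^{-2^i}$. Since $H$ is nondecreasing, $h\le2h(2^iB)$ on $[2^{i-1}B,2^iB]$. Therefore
$$\widetilde{\mathbb E}\sup_{s\ge B}h(s)\le4\Big(1+\sum_{i\ge1}\int_1^\infty y^{-2^i}dy\Big)=4\Big(1+\sum_{i\ge1}\frac1{2^i-1}\Big)\le12.$$

*The range $\alpha W/m\le s\le B$.* We bound its contribution in two ways.

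- Apply Lemma 6 with $u=\min\{B,\alpha n/m\}$, $v=B$ and $\Gamma=\max\{1,n/W\}$. By (5), $\widetilde{\mathbb E}\,\Gamma\le2$. The contribution is at most $g(\log_+(Bm/(\alpha n)))$.
- If $\kappa<\infty$, then $\nu$ vanishes on $(0,B/\kappa)$, so $h$ is nondecreasing there by (6). Lemma 6 with $u=B/\kappa$, $v=B$ and $\Gamma=1$ bounds the contribution by $g(\log\kappa)$.

Substituting into (4) proves (b). ∎

## 5. Lower bounds

Suppose that a score interval contains no calibration error, and that the errors above it have negligible weight. Then the test points in that interval all receive small p-values together. If the weights fall quickly as the score rises, each of many intervals offers BH a separate chance of this event.

### 5.1 A gap lemma

In this section $Z=(X,\delta)$, where $X$ is real and has no atoms, $T(Z)=X$, and $w$ depends only on $X$. Under both laws, $\delta$ is Bernoulli$(\theta)$ and independent of $X$.

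This is a selection problem in the sense of [5]. Take $Y=1-\delta$, the threshold $c=0$, and the residual score $V(x,y)=y-\hat\mu(x)$, with $\hat\mu$ strictly increasing into $(0,1)$. The p-values of [5] then coincide with (1).

The test indicators $\delta(Z_{n+j})$ are independent of all the p-values. Hence
$$\mathrm{FDR}=\theta\,\Pr(\mathcal R\ne\emptyset).\tag{7}$$

Fix $\varepsilon\in(0,1/4]$, a number $W_0>0$, and disjoint intervals $I_\ell=[x_\ell,y_\ell)$ for $\ell=1,\dots,N$. Put $q_\ell=Q(X\in I_\ell)$ and $s_\ell=\sup_{I_\ell}w$. Call a sample *favorable* if, for some $\ell$, it has no error in $I_\ell$ and its errors in $[y_\ell,\infty)$ have total weight at most $\varepsilon s_\ell$.

**Lemma 7.** Suppose that, for some $\gamma\le1/2$ and all $\ell$:

- **(G1)** $\theta P(X\in I_\ell)\le\gamma$ and $N(1-\gamma)^n\ge1/\varepsilon$;
- **(G2)** $n\theta\,Q(X\ge y_\ell)\le\varepsilon^2s_\ell$;
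- **(G3)** $(1-\varepsilon)\,\alpha q_\ell W_0\ge(1+\varepsilon)s_\ell$;
- **(G4)** $mq_\ell\ge\varepsilon^{-3}$.

Then the following hold.

(i) An i.i.d. sample from $P$ of any size $n'\le n$ is favorable with probability at least $1-8\varepsilon$.

(ii) If $D$ is favorable and $W\ge W_0$, then $\Pr(\mathcal R\ne\emptyset\mid D)\ge1-\varepsilon$.

*Proof.* (i) Let $\gamma_\ell=\theta P(X\in I_\ell)$, and let $E_\ell$ be the event that $I_\ell$ contains no error. Put $J=\sum_\ell\mathbf 1_{E_\ell}$ and $\mu=\mathbb EJ$. By (G1), $\mu\ge1/\varepsilon$.

For $\ell\ne\ell'$,
$$\Pr(E_\ell\cap E_{\ell'})=(1-\gamma_\ell-\gamma_{\ell'})^{n'}\le\Pr(E_\ell)\Pr(E_{\ell'}).$$
So $\operatorname{Var}J\le\mu$, and Chebyshev's inequality gives $\Pr(J\le\mu/2)\le4\varepsilon$.

Given $E_\ell$, the total weight of the errors in $[y_\ell,\infty)$ has mean
$$\frac{n'\theta\,Q(X\ge y_\ell)}{1-\gamma_\ell}\le2\varepsilon^2s_\ell.$$
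It therefore exceeds $\varepsilon s_\ell$ with conditional probability at most $2\varepsilon$. Let $J'$ count the $\ell$ for which $E_\ell$ occurs and this weight exceeds $\varepsilon s_\ell$. Then $\mathbb EJ'\le2\varepsilon\mu$, so $\Pr(J'\ge\mu/2)\le4\varepsilon$.

Thus $J>J'$ with probability at least $1-8\varepsilon$, and in that case the sample is favorable.

(ii) Let $\ell$ be the first index witnessing that $D$ is favorable, and let $M$ be the number of test points in $I_\ell$. Given $D$, $M$ is Binomial$(m,q_\ell)$. By Chebyshev's inequality and (G4), $M\ge(1-\varepsilon)mq_\ell>0$ with probability at least $1-\varepsilon$. On that event, each of these $M$ points has
$$p_j\le\frac{(1+\varepsilon)s_\ell}{W_0}\le(1-\varepsilon)\alpha q_\ell\le\frac{\alpha M}m.$$
So BH makes a selection. ∎

### 5.2 Proof of Theorem 3

Let $f(x)=\sqrt{2/\pi}\,e^{-x^2/2}$. Then $w(x)=f(x)e^x$. This function has maximum $\sqrt{2e/\pi}$ at $x=1$ and decreases on $[1,\infty)$.

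Fix $\varepsilon\in(0,1/8)$ and put $c=8/\alpha$. Choose $L$ with $ce^{-L}<\varepsilon^2$, and then an integer $N>e^{2cL}/\varepsilon$. These constants do not depend on $n$.

Define $\xi=\xi_n>0$ by $ne^{-\xi}/\xi=c$. Then $\xi\to\infty$, and $\xi\le\log n$ for large $n$. Set
$$x_\ell=\xi-\ell L/\xi,\qquad y_\ell=x_\ell+L/\xi,\qquad W_0=n/2.$$
For large $n$, $s_\ell=w(x_\ell)$. We have $Q(X\ge x)\sim f(x)/x$ as $x\to\infty$, and $f(y_\ell)/f(x_\ell)\to e^{-L}$. Hence, for each $\ell\le N$,
$$nP(X\in I_\ell)\to cL,\qquad\frac{nQ(X\ge y_\ell)}{s_\ell}\to ce^{-L},\qquad\frac{nq_\ell}{s_\ell}\to c(1-e^{-L}).$$

The four conditions hold for large $n$:

- (G1) holds with $\gamma=2cL/n$, by the choice of $N$.
- (G2) holds by the choice of $L$.
- (G3) holds because $\alpha q_\ell W_0/s_\ell\to4(1-e^{-L})>2>(1+\varepsilon)/(1-\varepsilon)$.
- (G4) holds because $q_\ell\ge(L/\xi)f(\xi)$, $\xi\le\log n$ and $m\ge e^{(\log n)^2}$, so that $mq_\ell\to\infty$.

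By the law of large numbers, $\Pr(W\ge n/2)\to1$. Lemma 7 now gives
$$\liminf\Pr(\mathcal R\ne\emptyset)\ge(1-8\varepsilon)(1-\varepsilon).$$
Let $\varepsilon\downarrow0$ and use (7). ∎

### 5.3 Proof of Theorem 2

The upper bounds follow from Theorem 1, from (2), and from $\mathrm{FDR}\le1$.

For the lower bounds, put
$$\lambda=\log\Lambda,\quad\varepsilon=\frac1\lambda,\quad K=\lambda-6\log\lambda,\quad N=\Big\lfloor\frac\Lambda{\lambda^4}\Big\rfloor,\quad\beta=\frac{1+\varepsilon}{(1-\varepsilon)^3}.$$
All estimates below hold once $\Lambda$ exceeds an absolute constant. In particular, $1\le\beta\le2$ and $\lambda^{4N}\le e^{\Lambda/2}$. In both parts of the theorem, $n\ge\Lambda$ and $m\ge e^\Lambda$.

We construct a model with
$$\mathrm{FDR}\ge(1-11\varepsilon)\min\{1,\alpha K/\beta\}.\tag{8}$$
This suffices, because $K/\beta=\lambda-O(\log\lambda)$.

**The common construction.** Under $P$, let $X$ be uniform on $[0,1)$. For parameters $d>0$ and $0<q\le\varepsilon/2$, set
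$$I_\ell=[1-\ell d,\ 1-(\ell-1)d),\qquad q_\ell=q\,\lambda^{-4(N-\ell)}.$$
On $I_\ell$, let $w$ equal the constant $s_\ell=q_\ell/d$. The intervals have total $Q$-mass $\sum_\ell q_\ell\le\varepsilon$. We will choose the parameters so that
$$n\theta d\le K,\qquad\alpha dW_0=\beta(1-\varepsilon)^2,\qquad mq\ge\varepsilon e^\Lambda/2.\tag{9}$$

These relations imply the hypotheses of Lemma 7:

- For (G1), take $\gamma=K/n$. Since $n\ge\Lambda$, we have $(1-K/n)^n\ge e^{-K-K^2/n}\ge\lambda^6/(2\Lambda)$. So $N(1-\gamma)^n\ge\lambda^2/4\ge1/\varepsilon$.
- For (G2), $n\theta\sum_{i<\ell}q_i\le n\theta d\,s_\ell/(\lambda^4-1)\le\varepsilon^2s_\ell$.
- (G3) holds with equality.
- For (G4), $mq_\ell\ge mq\lambda^{-4N}\ge\varepsilon e^{\Lambda/2}/2\ge\varepsilon^{-3}$.

**Case 1: $\alpha n\ge\Lambda/\lambda^2$.** This case includes all of part (b). Take
$$d=\frac\beta{\alpha n},\qquad\theta=\min\{1,\alpha K/\beta\},\qquad W_0=(1-\varepsilon)^2n.$$
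Take $q=\varepsilon/2$ in part (a), and $q=\min\{\varepsilon,Bd\}/2$ in part (b). Then (9) holds; in part (b) this uses $mBd\ge Bm/(\alpha n)\ge e^\Lambda$.

The intervals have total length $Nd\le2\varepsilon^2$. On the rest of $[0,1)$, let $w$ equal the constant
$$w_*=\frac{1-\sum_\ell q_\ell}{1-Nd}\in[1-\varepsilon,\,2],$$
so that $\int w\,dP=1$.

By Markov's inequality, with probability at least $1-2\varepsilon$, at most $\varepsilon n$ calibration points fall in the intervals. On that event $W\ge W_0$. Lemma 7 and (7) give
$$\mathrm{FDR}\ge\theta(1-10\varepsilon)(1-\varepsilon),$$
which implies (8).

In part (b) we must also check the constraints on $w$. Since $d\le2\varepsilon^2$ and $B\ge2$, we have $s_N=\min\{\varepsilon/d,B\}/2\in[1,B/2]$. Hence $w\le B$, and
$$\frac{\sup w}{\inf w}\le\max\{B,\,2\lambda^{4N}\}\le\max\{B,\,e^\Lambda\}\le\kappa.$$

**Case 2: $\alpha n<\Lambda/\lambda^2$.** This occurs only in part (a). Since $n\ge\Lambda$, it forces $\alpha<\varepsilon^2$. Take
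$$\theta=1,\qquad d=\frac Kn,\qquad q=\frac\varepsilon2,\qquad\eta=\frac{\alpha d}\beta,\qquad W_0=\frac{(1-\varepsilon)^2}\eta.$$
Then (9) holds. Also $Nd\le\varepsilon^3$ and $n\eta=\alpha K/\beta\le\varepsilon$.

Set $w=W_0$ on $[0,\eta)$, which gives that interval $Q$-mass $(1-\varepsilon)^2$. The unassigned $Q$-mass is at least $\varepsilon-\varepsilon^2>0$. Spread it uniformly over $[\eta,1-Nd)$.

For $i\le n$, let $A_i$ be the event that $X_i$ is the only calibration point in $[0,\eta)$ and that the other $n-1$ points form a favorable sample. These events are disjoint. By independence and Lemma 7(i),
$$\Pr(A_i)\ge\eta\,(1-n\eta-8\varepsilon)\ge\eta\,(1-9\varepsilon).$$

On $A_i$ we have $W\ge W_0$. The full sample $D$ is also favorable, because $X_i$ lies below every $I_\ell$. Lemma 7(ii) and (7) give
$$\mathrm{FDR}\ge n\eta\,(1-9\varepsilon)(1-\varepsilon)\ge(1-10\varepsilon)\,\alpha K/\beta.$$
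This implies (8) and completes the proof. ∎

## 6. Scope

The leading constant $1$ in Theorem 2 is sharp. The additive constants in Theorem 1 are not optimized: the Benjamini–Yekutieli bound is better for small $m$, and Lim's bound is better when $Bm/(\alpha n)$ is small.

The results also explain why simulations have shown little inflation. By Theorem 1(a) and (2), inflation by a large factor $A$ requires both
$$n\ge e^{A-O(\log A)}\qquad\text{and}\qquad m\ge\exp\big(e^{A-O(\log A)}\big).$$
So BH on weighted conformal p-values has no nontrivial FDR guarantee that is uniform over shifts and sample sizes, but severe failure needs a doubly exponential number of tests.
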